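# Backflow, Fluctuations and the Hall Effect in Type II Superconductors at Arbitrary Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the time dependent Ginzburg-Landau theory of flux flow with a complex relaxation time beyond the neighborhood of $H_{c2}$ and beyond weak thermal fluctuations. In mean-field theory we obtain the longitudinal and Hall conductivities, with backflow, at every field and every $\kappa$. Backflow does contribute to the Hall conductivity, starting at second order in $H_{c2}-B$, but it cannot reverse the sign if the relaxation time is real. For extreme type-II superconductors with thermal noise we prove bounds on both conductivities which hold at all fields and temperatures and involve only equilibrium averages. Without backflow the bounds close in the Gaussian limit and in the zero temperature flux lattice. Near $H_{c2}$ they establish the formula of Troy and Dorsey [Phys. Rev. B **47**, 2715 (1993)] in the vortex liquid and solid alike, with backflow and with an explicit error uniform in the sample size. We also obtain an exact relation between the energy current and the supercurrent.

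## I. INTRODUCTION

The resistive transition of a strongly fluctuating superconductor in a magnetic field connects two quite different regimes. On one side the current is carried by short lived Cooper pairs, and on the other it drives a lattice of vortices. The Hall effect often changes sign along the way [1]. Time dependent Ginzburg-Landau (TDGL) theory with a complex relaxation time $\gamma=\gamma_1+i\gamma_2$ is the simplest model which covers both regimes. Its transport coefficients, however, have been calculated in separate limits and by separate approximations.

We begin by recalling what is known in mean-field theory. Schmid [2] and Caroli and Maki [3] found the conductivity near $H_{c2}$ for a uniform electric field. Thompson and Hu [4] added the backflow required by charge conservation. Troy and Dorsey [5] included $\gamma_2$ and the normal Hall conductivity, and found that backflow drops out of the Hall conductivity at first order in $H_{c2}-B$. At low fields the Hall effect of an isolated vortex was calculated by Dorsey [6] and by Kopnin, Ivlev and Kalatsky [7], using the solvability method reviewed by Gor'kov and Kopnin [8]. Li, Malkin and Rosenstein [9] carried the Ohmic conductivity near $H_{c2}$ to the next order, without backflow. The Hall effect at intermediate fields has been simulated in small samples [10].

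Thermal fluctuations have been treated from both ends. Vecris and Pelcovits [11] and Troy and Dorsey [5] expanded about the lattice and found a reduced conductivity. Hartree theories start from the normal state and find an enhanced one [12]; they remain in use today [13]. Reconciling the two was left as an open problem in Ref. [5]. The closest later results are the diagrammatic arguments of Ikeda and co-workers [14] and of Blum and Moore [15]. These indicate that, in the lowest Landau level limit and in a uniform electric field, the conductivity is proportional to the mean square order parameter. We know of no nonperturbative error estimate for that statement, or for any formula which applies away from this limit.

In Sec. II we solve the mean-field problem at all fields. The result, Eq. (2.7), contains the conductivities of Ref. [5] as its leading term and gives the backflow contribution to the Hall effect. In Sec. III we add thermal noise and prove our main inequality, Eq. (3.14), which determines both conductivities from equilibrium averages with an explicit error. Its form near $H_{c2}$, Eq. (3.19), shows how the elastic and Hartree theories fit together. The method rests on the variational principles for diffusion processes [16,17] and on the residual estimates of Prager and Synge [18]. What is new is a choice of trial functions and flows for which the estimate can be evaluated in the interacting theory. In Sec. IV we consider the energy current. Pinning is neglected throughout.

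## II. MEAN FIELD THEORY

We measure lengths in units of the coherence length and fields in units of $H_{c2}$. The other units are those of Ref. [5]. Let $\mathbf D=\nabla-i\mathbf A$, $\mathbf h=\nabla\times\mathbf A=h\hat z$, $\omega=|\psi|^2$ and $\mathbf j=\mathrm{Im}\,\psi^*\mathbf D\psi$. The equations of motion are

$$\gamma(\partial_t+i\Phi)\psi=\mathbf D^2\psi+\psi-\omega\psi,\qquad 
\kappa^2\nabla\times\mathbf h=\sigma^{(n)}\cdot\mathbf E+\mathbf j-\mathbf J. \tag{2.1}$$

Here $\mathbf E=-\nabla\Phi-\partial_t\mathbf A$ and $\gamma_1>0$. The normal conductivity has components $\sigma^{(n)}_{xx}=\sigma^{(n)}_{yy}=\sigma_1>0$ and $\sigma^{(n)}_{xy}=-\sigma^{(n)}_{yx}=\sigma_2$. Subtracting the uniform transport current $\mathbf J$ removes the part of $h$ which grows linearly across the sample; as in Ref. [5], its effect on $\psi$ is neglected.

Gauge invariant quantities are then periodic. Brackets denote cell averages, and we write $B=\langle h\rangle$, $\bar\omega=\langle\omega\rangle$, $\delta h=h-B$ and $\delta\omega=\omega-\bar\omega$. We combine the two conductivities as

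$$\hat\sigma=\sigma_L+i\sigma_H,\qquad \sigma_L=\tfrac12(\sigma_{xx}+\sigma_{yy}),\qquad\sigma_H=\tfrac12(\sigma_{xy}-\sigma_{yx}),$$

so that $\hat\sigma^{(n)}=\sigma_1+i\sigma_2$. For a triangular or square lattice, $\sigma_L=\sigma_{xx}$ and $\sigma_H=\sigma_{xy}$.

For a lattice moving with velocity $\mathbf v$ we introduce the periodic function $u=\Phi-\mathbf v\cdot\mathbf A$. Then

$$(\partial_t+i\Phi)\psi=-(\mathbf v\cdot\mathbf D-iu)\psi,\qquad \mathbf E=-(\mathbf v\times\mathbf h+\nabla u), \tag{2.2}$$

and $\langle\mathbf E\rangle=-\mathbf v\times\mathbf B$. The backflow is contained in $u$.

Now take any constant vector $\mathbf v'$ and any real periodic function $u'$. The variation $\delta\psi=(\mathbf v'\cdot\mathbf D-iu')\psi$, $\delta\mathbf A=-(\mathbf v'\times\mathbf h+\nabla u')$ is a translation combined with a gauge transformation. It therefore leaves the free energy $\langle|\mathbf D\psi|^2-\omega+\frac12\omega^2+\kappa^2h^2\rangle$ unchanged. Expressing the variational derivatives through Eqs. (2.1) and (2.2), we obtain

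$$\mathbf v'\cdot(\mathbf J\times\mathbf B)=\mathrm{Re}\big\langle[(\mathbf v'\cdot\mathbf D-iu')\psi]^*\,\gamma\,(\mathbf v\cdot\mathbf D-iu)\psi\big\rangle
+\big\langle(\mathbf v'\times\mathbf h+\nabla u')\cdot\sigma^{(n)}\cdot(\mathbf v\times\mathbf h+\nabla u)\big\rangle . \tag{2.3}$$

Since $u=O(v)$, in linear response we may evaluate the right hand side with the equilibrium $\psi$ and $h$. Equation (2.3) is then the solvability condition for the linearized equations. It is also sufficient, provided the lattice has no periodic zero modes besides translations and gauge transformations.

To simplify Eq. (2.3) we use three identities:

$$\psi^*\mathbf D\psi=\tfrac12\nabla\omega+i\mathbf j,\qquad \mathrm{Im}\langle(D_x\psi)^*D_y\psi\rangle=\tfrac12\langle h\omega\rangle,\qquad \mathbf j=\kappa^2\nabla\times\mathbf h .$$

The second follows from $[D_x,D_y]=-ih$, and the third holds in equilibrium. We also define

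$$\nu=\gamma_1\kappa^2-\sigma_1,\qquad p=\tfrac12\gamma_2\omega-\sigma_2h,\qquad \Lambda=\gamma_1\omega-\sigma_1\nabla^2 . \tag{2.4}$$

After integrating by parts we have

$$\begin{aligned}\mathbf v'\cdot(\mathbf J\times\mathbf B)={}&\gamma_1\mathrm{Re}\langle(\mathbf v'\cdot\mathbf D\psi)^*\,\mathbf v\cdot\mathbf D\psi\rangle+\sigma_1\langle h^2\rangle\,\mathbf v'\cdot\mathbf v+\big(\sigma_2\langle h^2\rangle-\tfrac12\gamma_2\langle h\omega\rangle\big)(\mathbf v'\times\mathbf v)_z\\
&-\langle u\,\mathbf v'\cdot(\nu\nabla\times\mathbf h-\nabla p)\rangle-\langle u'\,\mathbf v\cdot(\nu\nabla\times\mathbf h+\nabla p)\rangle+\langle u'\Lambda u\rangle .\end{aligned} \tag{2.5}$$

The operator $\Lambda$ is positive on periodic functions. Setting $\mathbf v'=0$ therefore determines the backflow,

$$u=\mathbf v\cdot\Lambda^{-1}(\nu\nabla\times\mathbf h+\nabla p). \tag{2.6}$$

Setting $u'=0$ then gives $\mathbf J\times\mathbf B$ as a matrix acting on $\mathbf v$. This matrix is $B^2$ times the conductivity tensor rotated by $90^\circ$, and the rotation does not affect $\hat\sigma$. We take its trace and its antisymmetric part, using $\nabla\times\mathbf h=(\partial_yh,-\partial_xh)$. In terms of the symmetric bilinear form $[f,g]=\sum_i\langle\partial_if\,\Lambda^{-1}\partial_ig\rangle$, the result is

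$$\boxed{\,B^2\hat\sigma=\tfrac12\gamma_1\langle|\mathbf D\psi|^2\rangle-\tfrac i2\gamma_2\langle h\omega\rangle+\hat\sigma^{(n)}\langle h^2\rangle-\tfrac12[\nu h+ip,\ \nu h+ip]\, .} \tag{2.7}$$

This holds for any field, any $\kappa$ and any lattice shape. The last term is the backflow contribution.

The imaginary part of Eq. (2.7) is exactly linear in $\sigma_2$ and $\gamma_2$, however large they are:

$$\sigma_H=A_\sigma\sigma_2-A_\gamma\gamma_2,\qquad A_\sigma=\frac{\langle h^2\rangle+\nu[h,h]}{B^2},\qquad A_\gamma=\frac{\langle h\omega\rangle+\nu[h,\omega]}{2B^2}. \tag{2.8}$$

We can bound $A_\sigma$ without knowing the equilibrium solution. For real $f$,

$$\langle f\Lambda^{-1}f\rangle=\max_u\big\{2\langle fu\rangle-\gamma_1\langle\omega u^2\rangle-\sigma_1\langle|\nabla u|^2\rangle\big\}. \tag{2.9}$$

Dropping one or the other of the last two terms gives

$$\sigma_1[h,h]\le\langle\delta h^2\rangle,\qquad \gamma_1[h,h]\le\langle|\nabla h|^2/\omega\rangle .$$

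The equilibrium field satisfies $-\kappa^2\nabla\cdot(\omega^{-1}\nabla h)+h=2\pi\sum_a\delta(\mathbf r-\mathbf r_a)$, where the $\mathbf r_a$ are the vortex positions. Multiplying by $h$ and averaging gives $\kappa^2\langle|\nabla h|^2/\omega\rangle=Bh_v-\langle h^2\rangle$, with $h_v$ the mean field at the vortex centers. Since $-\sigma_1\le\nu\le\gamma_1\kappa^2$, it follows that

$$1\le A_\sigma\le h_v/B. \tag{2.10}$$

Thus for $\gamma_2=0$ the Hall conductivity has the normal state sign, and at least the normal state magnitude, throughout the mixed state. For $\sigma_2>0$ the sign is reversed precisely when $A_\gamma\gamma_2>A_\sigma\sigma_2$.

We next expand near $H_{c2}$. The Abrikosov solution [19] has $\delta h=-\delta\omega/2\kappa^2+O(\bar\omega^2)$ and $(D_x+iD_y)\psi=O(\bar\omega^{3/2})$. Hence

$$\langle|\mathbf D\psi|^2\rangle=\langle h\omega\rangle+\langle|(D_x+iD_y)\psi|^2\rangle=\langle h\omega\rangle+O(\bar\omega^3).$$

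Using the trial function $(-\sigma_1\nabla^2)^{-1}\partial_i\omega$ in Eq. (2.9), together with the upper bound obtained by dropping the $\gamma_1$ term, we find $[\omega,\omega]=\langle\delta\omega^2\rangle/\sigma_1+O(\bar\omega^3)$. With $\beta_A=\langle\omega^2\rangle/\bar\omega^2$ and $g=\gamma^*-\hat\sigma^{(n)}/\kappa^2$, Eq. (2.7) becomes

$$\hat\sigma=\hat\sigma^{(n)}+\frac{\gamma^*\bar\omega}{2B}-(\beta_A-1)\frac{\bar\omega^2}{B^2}\left(\frac{g}{4\kappa^2}+\frac{g^2}{8\sigma_1}\right)+O(\bar\omega^3). \tag{2.11}$$

The first two terms are the result of Troy and Dorsey. Call its flux-flow parts $\sigma^f_{xx}=\gamma_1\bar\omega/2B$ and $\sigma^f_{xy}=-\gamma_2\bar\omega/2B$. For $\kappa\to\infty$ we then have, in either dimensionless or conventional units,

$$\sigma_{H}=\sigma^{(n)}_{xy}+\sigma^f_{xy}\left[1-(\beta_A-1)\frac{\sigma^f_{xx}}{\sigma^{(n)}_{xx}}\right]+O(\bar\omega^3). \tag{2.12}$$

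The cancellation of backflow found in Ref. [5] is therefore a property of the leading order only. At the next order backflow reduces the flux-flow Hall term. As a check, Eq. (2.12) is the Hall conductivity of a weakly inhomogeneous medium [20] with local conductivity $\hat\sigma^{(n)}+\gamma^*\omega(\mathbf r)/2B$.

## III. FLUCTUATIONS

We now include thermal noise, in the extreme type-II limit $h=B$. To cover both films and bulk samples we use $N_z$ Josephson coupled layers,

$$F=\sum_l\int d^2r\,\Big[|\mathbf D\psi_l|^2+K|\psi_{l+1}-\psi_l|^2-|\psi_l|^2+\tfrac12|\psi_l|^4\Big],\qquad K\ge0. \tag{3.1}$$

A film has $N_z=1$ and $K=0$. The system is periodic and contains $N$ flux quanta, and $V=2\pi NN_z/B$. The temperature $T$ is measured in the units of $F$, and $\langle\cdots\rangle_T$ is the average with weight $e^{-F/T}$.

The theory needs an ultraviolet cutoff, and we keep the Landau levels $n\le n_c$, with $n_c\ge1$. We denote the mode amplitudes by $c_{nqk}$, where $q$ is the interlayer wave number and $k=1,\dots,N$ labels the degenerate states. The bare energies are

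$$\mu_{nq}=(2n+1)B-1+4K\sin^2(q/2).$$

Above $T_c$ the constant $-1$ changes sign, which does not affect the derivation up to Eq. (3.15). We write $\partial=\partial/\partial c$ and $\partial^*=\partial/\partial c^*$, and let $P$ project on the retained modes.

We represent the mean electric field $-\mathbf v\times\mathbf B$ by a time dependent vector potential. The operator $\partial_t+\mathbf v\cdot\mathbf D$ then commutes with $\mathbf D$. The modes can therefore be chosen to drift with velocity $\mathbf v$, and $F(c)$ has no explicit time dependence. With $\boldsymbol\Pi=P\mathbf DP$, the TDGL equation is

$$\gamma\big(\dot c-\mathbf v\cdot\boldsymbol\Pi c+iP\Phi c\big)=-\partial^*F+\zeta . \tag{3.2}$$

The complex noise $\zeta$ has strength $2\gamma_1T$ in each mode, and all products are taken in the Stratonovich sense.

The periodic potential $\Phi$ produces the backflow. We expand it in any finite number of real modes $\theta_\alpha$, orthonormal with respect to the Joule form $\sum_l\int[\sigma_1|\nabla\theta_l|^2+\sigma_z(\theta_{l+1}-\theta_l)^2]$, where $\sigma_z>0$. Let $G_\alpha$ be the derivative along the gauge flow $\dot c=iP\theta_\alpha c$. Charge conservation, including Johnson noise, reads

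$$\Phi_\alpha=\tfrac12G_\alpha F+\xi_\alpha,\qquad\langle\xi_\alpha(t)\xi_\beta(0)\rangle=T\delta_{\alpha\beta}\delta(t). \tag{3.3}$$

The constant $\sigma_2$ drops out of this equation. Omitting the modes $\theta_\alpha$ gives the usual model with a uniform electric field [12].

Finally, let $Y_i$ be the derivative along the flow $\dot c=\Pi_ic$. The supercurrent is given by

$$2V(\mathbf J_s\times\mathbf B)_i=Y_iF. \tag{3.4}$$

Without the cutoff this is an identity for the spatial average of $\mathbf j$, which follows from $[D_x,D_y]=-iB$. With the cutoff it defines the current conjugate to the applied field. The mean normal current is $\sigma^{(n)}\cdot\langle\mathbf E\rangle$, so $\hat\sigma=\hat\sigma^{(n)}+\hat\sigma^s$.

We first put the Kubo formula for $\hat\sigma^s$ in a convenient form. For a function $f(c,c^*)$ define the generalized gradient $\nabla f=(\partial f,\partial^*f,G_\alpha f)$. For two such three-part vectors let $(a,b)=\langle a^\dagger b\rangle_T$. Integration by parts shows that the generator $L$ of Eqs. (3.2) and (3.3) at $\mathbf v=0$ obeys

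$$-\langle f_1^*Lf_2\rangle_T=T(\nabla f_1,\mathsf M\nabla f_2),\qquad \mathsf M=\mathrm{diag}\big(1/\gamma,\ 1/\gamma^*,\ 1/2\big). \tag{3.5}$$

The flows $Y_j$ preserve phase space volume. To first order the drift therefore adds the source $(v_jY_jF/T)e^{-F/T}$ to the Fokker-Planck equation, and the steady state average of $Y_iF$ is $T^{-1}v_j\langle(Y_jF)(-L)^{-1}(Y_iF)\rangle_T$.

We take circular components, using $\Pi_x-i\Pi_y=-\sqrt{2B}\,a^\dagger$ with $a^\dagger$ the Landau level raising operator. This gives

$$\hat\sigma^s=\frac{\langle I^*\chi\rangle_T}{2BVT},\qquad -L\chi=I=\sum\sqrt{n+1}\,\big(c_n\partial_{n+1}F-c^*_{n+1}\partial^*_nF\big). \tag{3.6}$$

Here and below, the indices $q$ and $k$ are suppressed, and sums which couple $n$ to $n+1$ run over $0\le n<n_c$. The solution $\chi$ exists because $F$ is confining.

A further integration by parts gives $\langle f^*I\rangle_T=T(\nabla f,y)$, where the three parts of $y$ are

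$$y^{(1)}_n=-\sqrt{n+1}\,c^*_{n+1},\qquad y^{(2)}_{n+1}=\sqrt{n+1}\,c_n,\qquad y^{(3)}=0 .$$

The problem is thus

$$(\nabla f,\mathsf M\nabla\chi)=(\nabla f,y)\ \text{ for all }f,\qquad 2BV\hat\sigma^s=(y,\nabla\chi). \tag{3.7}$$

We let $\chi'$ be the solution with $\mathsf M$ replaced by $\mathsf M^\dagger$, that is, with $\gamma$ replaced by $\gamma^*$.

We cannot solve Eq. (3.7), but we can bound the error of a trial solution. For any $\phi$ and $\phi'$, put $e=\nabla(\chi-\phi)$ and $e'=\nabla(\chi'-\phi')$. Expanding $(e',\mathsf Me)$ and using Eq. (3.7) gives

$$2BV\hat\sigma^s=(y,\nabla\phi)+(\nabla\phi',y)-(\nabla\phi',\mathsf M\nabla\phi)+(e',\mathsf Me). \tag{3.8}$$

Let $z$ be any vector orthogonal to all gradients, and define the residual $r=y-z-\mathsf M\nabla\phi$. Then $(\nabla f,\mathsf Me)=(\nabla f,r)$ for all $f$. The Hermitian part of $\mathsf M$ is

$$\mathsf S=\mathrm{diag}(1/\Gamma,1/\Gamma,1/2),\qquad \Gamma=|\gamma|^2/\gamma_1 .$$

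Since $(e,\mathsf Se)=\mathrm{Re}(e,r)$, the Schwarz inequality gives $(e,\mathsf Se)\le(r,\mathsf S^{-1}r)$. The same holds for $e'$ and its residual $r'$. Because $(e',\mathsf Me)=(e',r)$, we conclude that

$$|(e',\mathsf Me)|^2\le(r,\mathsf S^{-1}r)\,(r',\mathsf S^{-1}r'). \tag{3.9}$$

We choose

$$\phi=c^\dagger Wc=\sum w_n\sqrt{n+1}\,c^*_{n+1}c_n,$$

$$z^{(1)}_n=-x_n\sqrt{n+1}\,\partial_{n+1}F,\qquad z^{(2)}_{n+1}=x_n\sqrt{n+1}\,\partial^*_nF,\qquad z^{(3)}=0. \tag{3.10}$$

The constants $w_n$ and $x_n$ may depend on $q$. For $\phi'$ and $z'$ we use their complex conjugates. The vector $z$ is admissible, since

$$(\nabla f,z)=T\sum x_n\sqrt{n+1}\,\big\langle(\partial_n^*\partial_{n+1}-\partial_{n+1}\partial_n^*)f^*\big\rangle_T=0 .$$

Although $z$ contains the full nonlinear force, the averages we need follow exactly by integration by parts. Define the Landau level populations $\omega_{n}=V^{-1}\sum_k\langle|c_{n}|^2\rangle_T$, and let $\tau=TN/V$. Then

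$$\sum_k\langle c_n^*\partial^*_nF\rangle_T=V\tau,\qquad \sum_k\langle|\partial_n^*F|^2\rangle_T=T\sum_k\langle\partial_n\partial_n^*F\rangle_T\equiv V\tau\tilde\mu_n . \tag{3.11}$$

The density of a filled Landau level is uniform, up to terms exponentially small in the lateral size, which we drop. Hence $\tilde\mu_n=\mu_n+2\bar\omega$, where $\bar\omega=\sum_{n,q}\omega_n$ is now the spatial and thermal average of $|\psi|^2$. The Hartree energies thus appear without any approximation being made.

We now evaluate Eqs. (3.8) and (3.9). Introduce

$$d_n=\frac{\omega_n}{\gamma^*}+\frac{\omega_{n+1}}{\gamma},\qquad \alpha_n=1-\frac{w_n}{\gamma^*},\qquad \beta_n=1+\frac{w_n}{\gamma}.$$

The residual has components

$$r^{(1)}_n=-\sqrt{n+1}\,(\beta_nc^*_{n+1}-x_n\partial_{n+1}F),\qquad r^{(2)}_{n+1}=\sqrt{n+1}\,(\alpha_nc_n-x_n\partial_n^*F),\qquad r^{(3)}_\alpha=-\tfrac12G_\alpha\phi .$$

By Eq. (3.11), the squared norm of the first two parts is $V\mathcal R$ for both $r$ and $r'$, where

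$$\mathcal R=\sum_{n,q}(n+1)\Big\{|\alpha_n|^2\omega_n+|\beta_n|^2\omega_{n+1}-2\tau\,\mathrm{Re}[x_n^*(\alpha_n+\beta_n)]+\tau|x_n|^2(\tilde\mu_n+\tilde\mu_{n+1})\Big\}.$$

Backflow enters only through the equilibrium average

$$\mathcal B=\frac1{2V}\sum_\alpha\big\langle|c^\dagger[W,\theta_\alpha]c|^2\big\rangle_T ,$$

for which we take the larger of the values belonging to $\phi$ and $\phi'$. It contributes at most $V\mathcal B$ to the third term of Eq. (3.8). The remainder (3.9) is at most $V(\Gamma\mathcal R+\mathcal B)$. Therefore, for all $w_n$ and $x_n$,

$$\Big|2B\hat\sigma^s-\sum_{n,q}(n+1)\big[2w_n(\omega_n-\omega_{n+1})-w_n^2d_n\big]\Big|\le\Gamma\mathcal R+2\mathcal B. \tag{3.12}$$

We consider two choices of these constants in turn.

**(i) Arbitrary field and temperature.** The sum in Eq. (3.12) is stationary for $w_n=(\omega_n-\omega_{n+1})/d_n$. For this choice $\alpha_n=2\omega_{n+1}/\Gamma d_n$ and $\beta_n=2\omega_n/\Gamma d_n$. We take $x_n=(\alpha_n+\beta_n)/(\tilde\mu_n+\tilde\mu_{n+1})$, which minimizes $\mathcal R$. Using $\Gamma|d_n|\ge\Gamma\,\mathrm{Re}\,d_n=\omega_n+\omega_{n+1}$, we find $\mathcal R\le\Delta$, where

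$$\Delta=4\sum_{n,q}(n+1)\left[\frac{\omega_n\omega_{n+1}}{\omega_n+\omega_{n+1}}-\frac{\tau}{\tilde\mu_n+\tilde\mu_{n+1}}\right]. \tag{3.13}$$

Each bracket is nonnegative, being proportional to a mean square. We arrive at

$$\boxed{\,|\hat\sigma^s-\hat\sigma_0|\le\frac{\Gamma\Delta+2\mathcal B}{2B},\qquad 
\hat\sigma_0=\frac1{2B}\sum_{n,q}\frac{(n+1)(\omega_n-\omega_{n+1})^2}{\omega_n/\gamma^*+\omega_{n+1}/\gamma}\,.} \tag{3.14}$$

For real $\gamma$ the remainder in Eq. (3.8) is nonnegative, and the result sharpens to

$$-\mathcal B\le2B(\sigma_L^s-\hat\sigma_0)\le\gamma\Delta. \tag{3.15}$$

No assumption has been made about the strength of the fluctuations or the phase of the vortex system. Without backflow $\mathcal B=0$, and the populations $\omega_n$ alone determine both the estimate and its error. That error vanishes in two opposite limits.

First, $\Delta=0$ when $\omega_n=\tau/\tilde\mu_n$. This is the Hartree distribution, which is exact in the Gaussian limit. In that case $\hat\sigma_0$ is the Gaussian conductivity with shifted energies, as in Hartree theory [12,13].

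Second, let $T\to0$, and suppose that the ground state is a lattice with one vortex per cell which is odd under inversion about a vortex, as Abrikosov's lattice is. Each Landau level contains one state with this periodicity, and its parity alternates with $n$. Hence $\omega_n\to0$ for odd $n$, and again $\Delta\to0$. Apart from a term from the level $n_c$,

$$\hat\sigma_0\to\frac1{2B}\sum_{n}\big[(n+1)\gamma^*+n\gamma\big]\omega_n=\frac{\gamma_1\langle|\mathbf D\psi|^2\rangle}{2B^2}-\frac{i\gamma_2\bar\omega}{2B}.$$

This is the superconducting part of Eq. (2.7) for $\kappa\to\infty$ without backflow, and it holds at every field. The single expression $\hat\sigma_0$ is therefore exact at both ends of the resistive transition, and Eq. (3.14) controls it in between.

**(ii) Fields near $H_{c2}$.** Here the equilibrium averages can themselves be bounded. Take $w_0=\gamma^*$, with all other $w_n$ and all $x_n$ equal to zero, and let $U=\sum_{n,q}n\omega_n$. Then $\alpha_0=0$, $|\beta_0|\le2$ and $\mathcal R\le6U$. The sum in Eq. (3.12) is $\sum_q[\gamma^*\omega_0-(2\gamma^*+\gamma^{*2}/\gamma)\omega_1]$, which differs from $\gamma^*\bar\omega$ by at most $4|\gamma|U\le 4\Gamma U$. Hence

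$$|2B\hat\sigma^s-\gamma^*\bar\omega|\le10\,\Gamma U+2\mathcal B. \tag{3.16}$$

To bound $\mathcal B$, note that $W$ is now $\gamma^*a^\dagger$ times the projector on the lowest Landau level. It acts within each layer, and at separation $R$ its kernel has modulus

$$|W(R)|=|\gamma|\frac{B}{2\pi}\sqrt{\frac B2}\,R\,e^{-BR^2/4}.$$

We insert $|\theta(\mathbf r+\mathbf R)-\theta(\mathbf r)|\le R\int_0^1|\nabla\theta(\mathbf r+s\mathbf R)|\,ds$ into the commutator and apply Hölder's inequality. For any $\theta$ this gives

$$|c^\dagger[W,\theta]c|\le\|\psi\|_4^2\,\|\nabla\theta\|_2\int d^2R\,R\,|W(R)|=\frac{8|\gamma|}{\sqrt{2B}}\,\|\psi\|_4^2\,\|\nabla\theta\|_2 ,$$

where the norms include the sum over layers. The sum over the orthonormal modes $\theta_\alpha$ is the maximum of the squared left hand side over normalized combinations $\theta$, and these have $\sigma_1\|\nabla\theta\|_2^2\le1$. Therefore

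$$\mathcal B\le\frac{16|\gamma|^2}{B\sigma_1}\,\overline{\omega^2}, \tag{3.17}$$

with $\overline{\omega^2}$ the spatial and thermal average of $|\psi|^4$.

Next we sum the first of Eqs. (3.11) over all modes. This gives $\sum\mu_n\omega_n+\overline{\omega^2}=\mathcal T$, where $\mathcal T=(n_c+1)BT/2\pi$. Since $\mu_n\ge2nB+B-1$,

$$2BU+\overline{\omega^2}\le\epsilon\,\bar\omega,\qquad \epsilon\equiv1-B+\mathcal T/\bar\omega. \tag{3.18}$$

Combining Eqs. (3.16)–(3.18), we obtain

$$\boxed{\,\left|\hat\sigma-\hat\sigma^{(n)}-\frac{\gamma^*\bar\omega}{2B}\right|\le\frac{|\gamma|\bar\omega}{2B}\cdot\frac{\epsilon}{B}\,\max\left(\frac{5|\gamma|}{\gamma_1},\ \frac{32|\gamma|}{\sigma_1}\right).} \tag{3.19}$$

It remains to show that $\epsilon$ is small. Since $\overline{\omega^2}\ge\bar\omega^2$, Eq. (3.18) implies $\bar\omega\le|1-B|+\sqrt{\mathcal T}$. In the other direction, the Schwarz inequality applied to Eq. (3.11) gives $\tilde\mu_n>0$ and

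$$\omega_n\ge\tau/\tilde\mu_n. \tag{3.20}$$

Let $m=B-1+2\bar\omega$, so that $0<m\le3|1-B|+2\sqrt{\mathcal T}$. For every $N_z$, the mean of $[m+4K\sin^2(q/2)]^{-1}$ over $q$ is at least $[m(m+4K)]^{-1/2}$. Summing Eq. (3.20) over the lowest level then bounds $\bar\omega$ from below, and we find

$$0\le\epsilon\le|1-B|+(n_c+1)\sqrt{m(m+4K)} . \tag{3.21}$$

Thus $\epsilon\to0$ as $B\to1$ and $T\to0$ in any ratio, uniformly in the size of the sample. Here small $T$ means a small Ginzburg number. This limit includes the whole critical region, in which the fluctuations are strong and the lattice melts.

Since $\gamma_2$ is usually small, we also need an estimate of the Hall conductivity whose error is proportional to $\gamma_2$. By Eq. (3.7), $2BV\hat\sigma^s=(\nabla\chi,\mathsf M\nabla\chi)^*$. Writing $\|a\|^2=(a,a)$, we have

$$2BV\sigma^s_H=\frac{\gamma_2}{|\gamma|^2}\big(\|\partial\chi\|^2-\|\partial^*\chi\|^2\big),\qquad 2BV\sigma_L^s\ge\frac{\gamma_1}{|\gamma|^2}\big(\|\partial\chi\|^2+\|\partial^*\chi\|^2\big). \tag{3.22}$$

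One immediate consequence, valid at all fields and temperatures, is

$$|\sigma^s_H|\le\frac{|\gamma_2|}{\gamma_1}\,\sigma^s_L . \tag{3.23}$$

Near $H_{c2}$ we use the trial function (ii). It has $\|\partial^*\phi\|^2=|\gamma|^2V\bar\omega\,[1+O(\epsilon)]$. By Eqs. (3.17) and (3.18), the squared norms of $\partial\phi$, $G\phi$, $r$ and $e$ are all $O(V\bar\omega\epsilon)$. Moreover $(\partial^*\phi,r^{(2)})=0$, because $\alpha_0=0$. The identity $(\nabla\phi,\mathsf Me)=(\nabla\phi,r)$ then shows that the cross term $(\partial^*\phi,e^{(2)})$ is also $O(V\bar\omega\epsilon)$. Equation (3.22) becomes

$$\sigma_H=\sigma_2-\frac{\gamma_2\bar\omega}{2B}\,[1+O(\epsilon)], \tag{3.24}$$

with a constant which remains bounded as $\gamma_2\to0$.

In conventional units, Eqs. (3.19) and (3.24) state that $\sigma_{xx}=\sigma^{(n)}_{xx}+\gamma_1e^*\bar\omega/B$ and $\sigma_{xy}=\sigma^{(n)}_{xy}-\gamma_2e^*\bar\omega/B$. Troy and Dorsey obtained these expressions for harmonic vibrations of a lattice. We now see that neither the lattice nor the harmonic approximation is needed.

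This also resolves the apparent conflict noted in Ref. [5]. The elastic and Hartree theories are approximations to one static quantity, $\bar\omega$, in different regimes. Above $H_{c2}$ its mean-field value is zero, and Eq. (3.20) proves that fluctuations raise it. In the solid, the elastic calculation of Ref. [5], which we have not reexamined, lowers it. To relative order $\epsilon$ the conductivities simply follow $\bar\omega$, and the dynamics adds no further effect on passing from one regime to the other.

## IV. THERMAL TRANSPORT

Equation (3.4) also determines the energy current when $\gamma$ is real and the electric field is uniform. In terms of the retained modes, Schmid's expression [2] is

$$J^h_i=-\frac2V\,\mathrm{Re}\big\langle(\Pi_ic)^\dagger(\dot c-\mathbf v\cdot\boldsymbol\Pi c)\big\rangle ,$$

where the brackets now denote the steady state average. We substitute Eq. (3.2). The noise contributes a multiple of $\mathrm{Tr}\,\Pi_i=0$, and the remaining term is $\langle Y_iF\rangle/\gamma V$. Hence

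$$\mathbf J^h=\frac2\gamma\,\langle\mathbf J_s\rangle\times\mathbf B \tag{4.1}$$

at any temperature and any electric field. This proportionality can be seen in the Hartree formulas of Ref. [13]; Eq. (4.1) shows that it is exact.

In linear response, for an isotropic state, $\mathbf J^h=\alpha_{xy}\mathbf E\times\hat z$ with $\alpha_{xy}=2B\sigma^s_L/\gamma$. The bounds (3.15) therefore apply to $\alpha_{xy}$ as well.

There are two checks. At $T=0$ we have $\alpha_{xy}=\langle|\mathbf D\psi|^2\rangle/B$. By the virial theorem [21] this is $-M$, where $M=-\partial(F/V)/\partial B$, and we recover the transport energy of Ref. [5].

For a film in the Gaussian regime, with $\mu_n=\mu+(2n+1)B$ and $B\ll\mu$, Eq. (3.14) gives $\sigma_L^s=\gamma T/16\pi\mu$ as $n_c\to\infty$. Then $\alpha_{xy}=BT/8\pi\mu=-\frac32M$. This is the total heat current found by Ussishkin, Sondhi and Huse [22], from which they subtract the magnetization current. It is thus the relation to the conductivity, and not the equality with $-M$, which survives fluctuations.

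## V. CONCLUSIONS

We have obtained the mean-field TDGL conductivities, including backflow, throughout the mixed state. Backflow changes the Hall conductivity at second order in $H_{c2}-B$, but a sign reversal requires a complex relaxation time at every field. With thermal noise, both conductivities are given by the Landau level populations up to an explicit equilibrium error term. In the absence of backflow this term vanishes in the Gaussian limit and in the ground state lattice. Near $H_{c2}$ the conductivities are proportional to the mean square order parameter in every phase, with or without backflow.

The fluctuation results concern the limit $\kappa\to\infty$ with a finite Landau level cutoff, and at $T>0$ we have bounded the backflow correction without evaluating it. In mean-field theory the coefficient $A_\gamma$ is positive near $H_{c2}$, but we have not proved that it is positive at all fields. Pinning would add a force to Eqs. (2.3) and (3.4), and its effect on the bounds remains to be worked out.
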